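\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\con}{\mathfrak{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\wti}{\widetilde}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\geq\geqslant
\let\leq\leqslant
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Characteristic functions of minimal order]{A short construction of characteristic functions of minimal order for singular Sturm--Liouville operators}
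\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 34B24, 47B10. Secondary: 30D20, 34E05, 34L40.}
\keywords{Sturm--Liouville operators, principal solutions, canonical products, spectral $\zeta$-functions.}

\begin{abstract}
We give a short proof of a theorem of Fucci, Piorkowski, and Stanfill on semibounded Sturm--Liouville operators with resolvents in a Schatten class: the quotient of a principal and a suitably normalized nonprincipal solution converges to a characteristic function of minimal order. The proof rests on a single renormalized limit of the Dirichlet characteristic functions of compact subintervals. As a function of one endpoint, this limit is the principal solution. Its Wronskians give the growth of all solutions at the other endpoint.

We then recover the asymptotic formulas for principal and nonprincipal solutions in terms of partial $\zeta$-values. The construction is illustrated with the potential $|x|$.
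\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Contour integral representations of spectral $\zeta$-functions are built from a \emph{characteristic function}, that is, an entire function of finite order whose zeros are the eigenvalues, counted with multiplicity. Its order is at least the exponent of convergence $\kappa$ of the eigenvalues. If equality holds it is said to be of \emph{minimal order}, and the representation is then valid in the whole half-plane $\Re(s)>\kappa$, see \cite[Thm.~1.3]{FPS}. Fucci, Piorkowski, and Stanfill \cite{FPS} showed how to obtain such a function from the solutions of a singular Sturm--Liouville equation, with no smoothness assumptions on the coefficients. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Earlier work and the idea of the proof}

For Schr\"odinger operators with discrete spectrum, Kostenko, Sakhnovich, and Teschl \cite[Lem.~2.2, 2.4]{KST} constructed an entire fundamental system from the Weyl function. Eckhardt and Teschl \cite[Thm.~3.1]{ET} showed that the solution satisfying the boundary condition can be taken of minimal order, using the interlacing of Dirichlet and Neumann eigenvalues and Krein's product formula. Wronskians of such solutions appear in \cite[Sect.~5]{ET}, and they are a familiar way to express determinants, see for instance \cite{Le}. The growth of nonprincipal solutions at the endpoint, and with it the quotient formula \eqref{F0} below, is the contribution of \cite{FPS}, where earlier work on the trace class case is also described.

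The proof in \cite[Sect.~3]{FPS} consists of three separate constructions. The nonprincipal solution is normalized locally in $z$, with a varying base point, and the pieces are matched against the fundamental system of \cite{KST}. The principal solution comes from a second limiting procedure, based on an approximation lemma. A third argument controls the order of the final limit.

Here one limit does all of this. Let $S(z;t,x)$ be the value at $x$ of the solution that vanishes at $t$ with quasi-derivative $1$. As a function of $z$ it is the product over the Dirichlet eigenvalues of $(t,x)$. As a function of $t$ it is a solution, and its Wronskian with any solution $y$ equals $y(x)$. We find real polynomials $Q_x$ such that $e^{-Q_x(z)}S(z;t,x)$ converges as $x\uparrow b$ to a solution $\varphi_b(z,t)$, and taking Wronskians gives
\begin{equation}\label{master}
\lim_{x\uparrow b}e^{-Q_x(z)}y(x)=W(\varphi_b(z,\dott),y)\quad\text{for every solution $y$ of $\tau f=zf$.}
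\end{equation}
This shows at once that $\varphi_b$ is principal, how the nonprincipal solutions grow, and what the characteristic function is. Convergence has to be checked only for real $z$ below the spectrum, where it follows from reduction of order. We need no Weyl function, no previously constructed principal solution, no change of base point at the eigenvalues, and no separate treatment of the trace class case.

Several ingredients are borrowed. The renormalization of truncated products by Weierstrass factors is the basic idea of \cite{FPS}. The interpolation in Lemma~\ref{LemLimit} is a real-variable form of a step in \cite[Lem.~3.19]{FPS}, and the roots of unity in Section~\ref{SecChar} come from \cite[Cor.~3.6]{FPS}. The use of \eqref{CS} and of a B\'ezout identity follows \cite{KST}. For a fixed real $z$, obtaining the principal solution from solutions that vanish near the endpoint is classical, see \cite[Ch.~XI]{Ha}.

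\subsection{Summary of the main results}

We consider $\tau=r^{-1}\big[-\frac{d}{dx}p\frac{d}{dx}+q\big]$ on an interval $(a,b)\subseteq\R$.

\begin{hypothesis}\label{Hyp}
The coefficients are real-valued, $p,r>0$ a.e., and $1/p,q,r\in L^1_{loc}((a,b))$. The minimal operator in $L^2((a,b);r\,dx)$ is bounded from below. Its Friedrichs extension $T$ has purely discrete spectrum with a finite exponent of convergence.
\end{hypothesis}

This is the setting of \cite{FPS}, except that we do not require a limit point endpoint.

\begin{definition}\label{DefKappa}
For an open interval $I\subseteq(a,b)$, let $T_I$ be the Friedrichs realization of $\tau|_I$ and let $\lambda_1(I)\leq\lambda_2(I)\leq\dots$ be its eigenvalues. Omitting zero eigenvalues from the sums, put
\begin{equation*}
\kappa(I)=\inf\Big\{s>0:\sum_n|\lambda_n(I)|^{-s}<\infty\Big\},\quad
\con(I)=\min\Big\{m\in\N_0:\sum_n|\lambda_n(I)|^{-m-1}<\infty\Big\}.
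\end{equation*}
These numbers are denoted by $\kappa,\con$ for $I=(a,b)$, by $\kappa_a,\con_a$ for $I=(a,c)$, and by $\kappa_b,\con_b$ for $I=(c,b)$. They do not depend on $c\in(a,b)$, see Section~\ref{SecBack}.
\end{definition}

The main result is \cite[Thm.~1.7]{FPS}, which we state so that it covers every admissible choice of the two solutions.

\begin{theorem}\label{Main}
Assume Hypothesis~\ref{Hyp}. Then the following hold.\\[1mm]
$(i)$ There is an entire solution $\varphi_a(z,x)$ of $\tau f=zf$ which is principal at $a$ for every $z\in\C$ and has order $\kappa_a$ in $z$ for every $x\in(a,b)$.\\[1mm]
$(ii)$ There is an entire solution $\theta_b(z,x)$ which is nonprincipal at $b$ for every $z\in\C$ and satisfies
\begin{equation}\label{tuples}
\lim_{x\uparrow b}\frac{\theta_b(z_1,x)\cdots\theta_b(z_n,x)}{\theta_b(w_1,x)\cdots\theta_b(w_n,x)}=1
\end{equation}
whenever $n\in\N$, $z_j,w_j\in\C$, and $\sum_{j=1}^nz_j^\ell=\sum_{j=1}^nw_j^\ell$ for $\ell=1,\dots,\con_b$.\\[1mm]
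$(iii)$ For any solutions as in $(i)$ and $(ii)$, the limit
\begin{equation}\label{F0}
F_0(z)=\lim_{x\uparrow b}\frac{\varphi_a(z,x)}{\theta_b(z,x)}
\end{equation}
exists locally uniformly in $\C$ and is a characteristic function of $T$ of minimal order $\kappa=\max\{\kappa_a,\kappa_b\}$.
\end{theorem}

The same construction gives the asymptotic formulas of \cite[Thm.~1.8]{FPS}. They involve the partial $\zeta$-values $\zeta(\ell;I)=\sum_n\lambda_n(I)^{-\ell}$, which we collect in the polynomial
\begin{equation*}
Z_m(z;I)=\sum_{\ell=1}^m\frac{z^\ell}{\ell}\,\zeta(\ell;I).
\end{equation*}

\begin{theorem}\label{ThmUV}
Assume Hypothesis~\ref{Hyp} and let $c\in(a,b)$ with $0\notin\sigma(T_{(c,b)})$. Let $u_b(z,\dott)$ and $v_b(z,\dott)$ denote any principal and nonprincipal solutions at $b$. Then for every $z\in\C$, as $x\uparrow b$,
\begin{equation*}
u_b(z,x)\propto u_b(0,x)\,e^{Z_{\con_b}(z;(c,x))},\qquad
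v_b(z,x)\propto v_b(0,x)\,e^{-Z_{\con_b}(z;(c,x))}.
\end{equation*}
The corresponding statement holds at $a$, with $\con_a$ and the intervals $(x,c)$.
\end{theorem}

The condition on $c$ makes explicit the exclusion of zero eigenvalues in \cite{FPS}. It holds for all $c$ near $b$ by \eqref{escape}.

\subsection{Notation}
\begin{itemize}
\item $f^{[1]}=pf'$ is the quasi-derivative and $W(f,g)=fg^{[1]}-f^{[1]}g$ is the Wronskian.
\item $f\sim g$ means $f/g\to1$, and $f\propto g$ means that $f/g$ has a finite nonzero limit.
\item An \emph{entire solution} is a family of solutions $f(z,\dott)$ of $\tau f=zf$ such that $f(\dott,x)$ is entire for each $x$.
\item For $z\in\C$, a nontrivial solution $u$ is \emph{principal} at $b$ if $u(x)/v(x)\to0$ as $x\uparrow b$ for every solution $v$ linearly independent of $u$. These $v$ are called \emph{nonprincipal}. A principal solution is unique up to a constant factor.
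\item $E(w,m)=(1-w)\exp\big(\sum_{\ell=1}^mw^\ell/\ell\big)$ is the Weierstrass factor.
\end{itemize}

\subsection{Outline of paper}
\begin{itemize}
\item Section~\ref{SecBack} lists the textbook facts that we use.
\item Section~\ref{SecConstr} establishes \eqref{master} and proves Theorem~\ref{Main}.
\item Section~\ref{SecAsymp} proves Theorem~\ref{ThmUV}. It is not needed for Theorem~\ref{Main}.
\item Section~\ref{SecEx} contains an example.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on Sturm--Liouville operators and entire functions}\label{SecBack}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Regular intervals}
Let $C(z;t,\dott)$ and $S(z;t,\dott)$ be the solutions of $\tau f=zf$ whose initial data $(f(t),f^{[1]}(t))$ are $(1,0)$ and $(0,1)$, respectively. For $a<t<x<b$ the operator $T_{(t,x)}$ has Dirichlet boundary conditions, and $\lambda_n(t,x)\propto n^2$ as $n\to\infty$. The functions $C$ and $S$ are entire in $z$ of order at most $1/2$, and the zeros of $S(\dott;t,x)$ are simple and equal to the $\lambda_n(t,x)$. See \cite[Chs.~2--4, 10]{Ze} for these facts.

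If $f,g$ are solutions with $W(f,g)=1$, then $S(z;t,x)=f(t)g(x)-g(t)f(x)$. Thus $S(z;\dott,x)$ is a solution too, with initial data $(0,-1)$ at $x$, and
\begin{equation}\label{eval}
W(S(z;\dott,x),y)=y(x)\quad\text{for every solution $y$ of $\tau f=zf$.}
\end{equation}
Every solution also satisfies
\begin{equation}\label{CS}
y(x)=y(t)\,C(z;t,x)+y^{[1]}(t)\,S(z;t,x).
\end{equation}
Given $t$ and $z_0$, we can choose $x$ with $S(z_0;t,x)\neq0$ and solve \eqref{CS} for $y^{[1]}(t)$ when $z$ is near $z_0$. Hence quasi-derivatives and Wronskians of entire solutions are entire. For the same reason, if entire solutions converge locally uniformly in $z$ at each point of $(a,b)$, then so do their quasi-derivatives, and the limit is an entire solution.

\subsection{Dependence of eigenvalues on the interval}
Let $\cD_I$ consist of the functions in the maximal domain with compact support in $I$. This is a form core for $T_I$, so the min-max principle \cite[Sect.~4.5]{Da} reads
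\begin{equation*}
\lambda_n(I)=\inf_{V\subset\cD_I,\ \dim V=n}\ \max_{0\neq f\in V}\frac{(f,\tau f)}{(f,f)}.
\end{equation*}
The spaces $\cD_I$ increase with $I$, and a finite-dimensional subspace of $\cD_J$ lies in $\cD_I$ once $I\subset J$ is large enough. So each $T_I$ has discrete spectrum, and
\begin{equation}\label{mono}
\lambda_n(I)\downarrow\lambda_n(J)\quad\text{as }I\uparrow J.
\end{equation}
Moreover,
\begin{equation}\label{escape}
\lambda_1(t,b)\uparrow\infty\quad\text{as }t\uparrow b.
\end{equation}
Otherwise we could choose infinitely many functions in $\cD_{(a,b)}$ with disjoint supports and Rayleigh quotients below a common bound, and the $\lambda_n(a,b)$ would be bounded.

If $I$ is cut at a point into $I_1$ and $I_2$, then $T_I$ and $T_{I_1}\oplus T_{I_2}$ extend one symmetric operator with finite deficiency indices. Their eigenvalue counting functions therefore differ by a bounded amount, so $\kappa(I)$ and $\con(I)$ are the maxima of the values for $I_1$ and $I_2$. Regular intervals have the values $1/2$ and $0$, and every interval contains a regular one. Hence $\kappa_a,\kappa_b,\con_a,\con_b$ do not depend on $c$, and
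\begin{equation}\label{max}
\kappa=\max\{\kappa_a,\kappa_b\},\qquad\con=\max\{\con_a,\con_b\}.
\end{equation}

\subsection{Entire functions}
Consider a sequence of nonzero numbers $\mu_n$ with finite exponent of convergence, and let $m\in\N_0$ be minimal with $\sum_n|\mu_n|^{-m-1}<\infty$. By Borel's theorem, the order of $\prod_nE(z/\mu_n,m)$ equals that exponent. By Hadamard's theorem, an entire function of finite order $s$ with exactly these zeros is this product times $e^P$, where $P$ is a polynomial of degree at most $s$, and $s$ is at least the exponent of convergence. See \cite[Lects.~3, 4]{Lev}.

We also use the bound $|1-E(w,m)|\leq|w|^{m+1}$ for $|w|\leq1$ \cite[Lem.~15.8]{Ru}. Finally, if $A,B$ are entire functions without common zeros, then $A\alpha-B\beta=1$ for some entire $\alpha,\beta$ \cite[Thm.~15.15]{Ru}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the solutions and the characteristic function}\label{SecConstr}
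%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The condition on the tuples in \eqref{tuples} says that
\begin{equation}\label{poly}
\sum_{j=1}^nP(z_j)=\sum_{j=1}^nP(w_j)\quad\text{for all polynomials $P$ of degree at most $\con_b$.}
\end{equation}
Theorem~\ref{Main} is therefore unchanged when a real constant is added to $\tau$. \emph{In this section we assume $\lambda_1(a,b)>0$}, so that all $\lambda_n(I)$ are positive.

\subsection{Limits of canonical products}
For an integer $m\geq\con(I)$ define
\begin{equation*}
D_{I,m}(z)=\prod_{n\in\N}E\Big(\frac{z}{\lambda_n(I)},m\Big),\qquad
\cP_m(I)=\big\{e^{P}D_{I,m}: P\text{ a real polynomial},\ \deg P\leq m\big\}.
\end{equation*}
Increasing $m$ multiplies $D_{I,m}$ by the exponential of a real polynomial whose degree is at most the new value of $m$. So the classes $\cP_m(I)$ increase with $m$. Their members are positive on $(-\infty,0]$ and vanish exactly at the eigenvalues of $T_I$, with the right multiplicities. Since $\con(I)\leq\kappa(I)$, Borel's theorem shows that
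\begin{equation}\label{order}
\text{every member of $\cP_{\con(I)}(I)$ has order $\kappa(I)$.}
\end{equation}
For $a<t<x<b$, Hadamard's theorem gives
\begin{equation}\label{Sprod}
S(z;t,x)=S(0;t,x)\prod_{n\in\N}\Big(1-\frac{z}{\lambda_n(t,x)}\Big).
\end{equation}
As $0$ is not an eigenvalue of any subinterval, $S(0;t,\dott)$ has no zero to the right of $t$, and so it is positive there. Thus $S(\dott;t,x)\in\cP_0(t,x)$.

\begin{lemma}\label{LemLimit}
Let $I_x\uparrow J$ as $x\uparrow b$ and let $m\geq\con(J)$. Then $D_{I_x,m}\to D_{J,m}$ locally uniformly. If $f_x\in\cP_m(I_x)$ has a finite nonzero limit at $m+1$ distinct negative points, then $f_x$ converges locally uniformly to a member of $\cP_m(J)$.
\end{lemma}

\begin{proof}
By \eqref{mono} each factor of $D_{I_x,m}$ converges. For $|z|\leq\rho\leq\lambda_n(J)$ the $n$th factor differs from $1$ by at most $(\rho/\lambda_n(J))^{m+1}$, which is summable and independent of $x$. This proves the first claim.

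Now write $f_x=e^{P_x}D_{I_x,m}$. The real numbers $P_x(\lambda)=\ln f_x(\lambda)-\ln D_{I_x,m}(\lambda)$ converge at the $m+1$ given points. By Lagrange interpolation, $P_x$ converges coefficientwise to a real polynomial of degree at most $m$.
\end{proof}

\subsection{The principal solution and the growth of all solutions}
Fix $c\in(a,b)$. For $x\in(c,b)$ define the real polynomial $Q_x$, of degree at most $\con_b$, by
\begin{equation}\label{defQ}
S(z;c,x)=e^{Q_x(z)}D_{(c,x),\con_b}(z).
\end{equation}

\begin{proposition}\label{PropKey}
For every $t\in(a,b)$ the limit
\begin{equation}\label{defphi}
\varphi_b(z,t)=\lim_{x\uparrow b}e^{-Q_x(z)}S(z;t,x)
\end{equation}
exists locally uniformly in $z$, and $\varphi_b(\dott,t)\in\cP_{\con_b}(t,b)$. It defines an entire solution which is principal at $b$ for every $z\in\C$. Formula \eqref{master} holds, locally uniformly in $z$ if $y$ is an entire solution.
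\end{proposition}

\begin{proof}
Fix $t$ and $\lambda<0$, and choose $d\in(a,\min\{c,t\})$. The solution $h=S(\lambda;d,\dott)$ is positive on $(d,b)$, so reduction of order gives $S(\lambda;t,x)=h(t)h(x)\int_t^x(ph^2)^{-1}$, and likewise with $c$ in place of $t$. By \eqref{defQ},
\begin{equation*}
e^{-Q_x(\lambda)}S(\lambda;t,x)=D_{(c,x),\con_b}(\lambda)\,\frac{h(t)}{h(c)}\,\frac{\int_t^x(ph^2)^{-1}}{\int_c^x(ph^2)^{-1}}.
\end{equation*}
The first factor tends to $D_{(c,b),\con_b}(\lambda)>0$. The quotient of the integrals has a finite positive limit: this is clear if they converge at $b$, and the limit is $1$ if they diverge. Since $e^{-Q_x}S(\dott;t,x)\in\cP_{\con_b}(t,x)$ for $x>\max\{c,t\}$, Lemma~\ref{LemLimit} proves the first assertion.

By the remark after \eqref{CS}, $\varphi_b$ is an entire solution and the quasi-derivatives in \eqref{defphi} converge as well. Multiplying \eqref{eval} by $e^{-Q_x(z)}$ and letting $x\uparrow b$ yields \eqref{master}.

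The solution $\varphi_b(z,\dott)$ is nontrivial, since $\varphi_b(z,t)\neq0$ once $\lambda_1(t,b)>|z|$, see \eqref{escape}. The limit in \eqref{master} is zero for $y=\varphi_b(z,\dott)$ and nonzero for every $y$ independent of it. Hence $\varphi_b(z,\dott)$ is principal.
\end{proof}

\subsection{The characteristic function}\label{SecChar}

\begin{proof}[Proof of Theorem~\ref{Main}]
$(i)$ Proposition~\ref{PropKey}, applied after the reflection $x\mapsto-x$, gives an entire solution $\varphi_a$ which is principal at $a$ and satisfies $\varphi_a(\dott,x)\in\cP_{\con_a}(a,x)$. Its order is $\kappa_a$ by \eqref{order}.

$(ii)$ The entire functions $A=\varphi_b(\dott,c)$ and $B=\varphi_b^{[1]}(\dott,c)$ have no common zero, because $\varphi_b(z,\dott)$ is nontrivial. Choose entire $\alpha,\beta$ with $A\alpha-B\beta=1$, and let $\theta_b(z,\dott)$ have initial data $(\beta(z),\alpha(z))$ at $c$. Then $W(\varphi_b,\theta_b)=1$. So $\theta_b$ is nonprincipal, and \eqref{master} becomes
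\begin{equation}\label{thetaQ}
\theta_b(z,x)\sim e^{Q_x(z)},\qquad x\uparrow b.
\end{equation}
Now \eqref{tuples} follows from \eqref{poly} with $P=Q_x$.

$(iii)$ For the solutions just constructed, \eqref{master} and \eqref{thetaQ} show that, locally uniformly,
\begin{equation*}
\lim_{x\uparrow b}\frac{\varphi_a(z,x)}{\theta_b(z,x)}=\lim_{x\uparrow b}e^{-Q_x(z)}\varphi_a(z,x)=W(\varphi_b(z,\dott),\varphi_a(z,\dott))=:F_0(z).
\end{equation*}
The entire function $F_0$ is not identically zero. Otherwise the nontrivial solutions $\varphi_a(z,\dott)$ and $\varphi_b(z,\dott)$ would be proportional for every $z$. Comparing zeros would give $\lambda_1(a,t)=\lambda_1(t,b)$ for all $t$, which contradicts \eqref{mono} and \eqref{escape} as $t\uparrow b$.

So $F_0$ is nonzero at $\con+1$ negative points. By \eqref{max} we have $e^{-Q_x}\varphi_a(\dott,x)\in\cP_{\con}(a,x)$, and Lemma~\ref{LemLimit} gives $F_0\in\cP_\con(a,b)$. By \eqref{order} and \eqref{max}, $F_0$ is a characteristic function of $T$ of order $\kappa=\max\{\kappa_a,\kappa_b\}$.

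Finally, let $\wti\varphi_a$ and $\wti\theta_b$ be any solutions as in $(i)$ and $(ii)$. By uniqueness of principal solutions, $\wti\varphi_a$ is $\varphi_a$ times a zero-free function of $z$. This function is entire, since near each $z_0$ it equals $\wti\varphi_a(\dott,t)/\varphi_a(\dott,t)$ for a $t$ with $\varphi_a(z_0,t)\neq0$. Write it as $e^{g}$. Hadamard's theorem, applied to $\wti\varphi_a(\dott,c)$, shows that $g$ is a polynomial of degree at most $\kappa_a$.

Likewise $W(\varphi_b,\wti\theta_b)=e^{k}$ with $k$ entire, and $\wti\theta_b(z,x)\sim e^{k(z)+Q_x(z)}$ by \eqref{master}. For $n>\con_b$, apply \eqref{tuples} to $z_j=e^{2\pi ij/n}z$ and $w_j=0$. We find that the entire function $\sum_{j=1}^nk(e^{2\pi ij/n}z)-nk(0)$ takes its values in $2\pi i\mathbb Z$, so it is constant. Its coefficient of $z^n$ is $n$ times that of $k$. Thus $k$ is a polynomial of degree at most $\con_b$. By \eqref{master}, $\wti\varphi_a/\wti\theta_b\to e^{g-k}F_0$ locally uniformly. Since $\deg(g-k)\leq\kappa$, this is again a characteristic function of order $\kappa$.
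\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotics in terms of partial \texorpdfstring{$\zeta$}{zeta}-values}\label{SecAsymp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Formula \eqref{master} gives the size of the nonprincipal solutions. We now show that the principal solution depends on $z$ in the reciprocal way. In \cite[Prop.~3.14]{FPS} this is done by comparing interlacing sums of eigenvalues. We use instead that a function with values in a half-plane has bounded argument, the observation behind Krein's product formula \cite[Lect.~27]{Lev}. Throughout this section $m=\con_b$, and we drop the index $m$ from $D_{I,m}$.

\begin{lemma}\label{LemRecip}
In the setting of Proposition~\ref{PropKey}, for all $z,w\in\C$,
\begin{equation}\label{recip}
e^{Q_x(z)}\varphi_b(z,x)\sim e^{Q_x(w)}\varphi_b(w,x),\qquad x\uparrow b.
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi_b(\dott,x)=e^{R_x}D_{(x,b)}$, where $R_x$ is a real polynomial of degree at most $m$. By \eqref{escape} and the bound $\lambda_n(x,b)\geq\lambda_n(c,b)$, we have $D_{(x,b)}\to1$ locally uniformly, as in Lemma~\ref{LemLimit}. It is therefore enough to show that $U_x=Q_x+R_x-Q_x(0)-R_x(0)$ tends to $0$ coefficientwise.

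For $c<x<x'<b$, the quotient $S(z;c,x)S(z;x,x')/S(z;c,x')$ is the value at $(x,x)$ of the Green's function of the regular operator $T_{(c,x')}$. Its imaginary part is thus nonnegative for $\Im z>0$. Let $x'\uparrow b$ and use \eqref{defQ}, \eqref{defphi}, and $\varphi_b(\dott,c)=D_{(c,b)}$. After division by $e^{Q_x(0)+R_x(0)}>0$ we obtain
\begin{equation}\label{Herg}
\Im\big(e^{U_x(z)}\Delta_x(z)\big)\geq0,\qquad\Delta_x=\frac{D_{(c,x)}D_{(x,b)}}{D_{(c,b)}}.
\end{equation}
By continuity this holds on each quarter disc $K_\rho=\{z:|z|\leq\rho,\ \Re z\leq0\leq\Im z\}$, and there $\Delta_x\to1$ uniformly.

Fix $\rho$ and take $x$ so close to $b$ that $\Re\Delta_x>0$ on $K_\rho$. By \eqref{Herg}, $\Im U_x$ omits the values $-\pi/2$ and $3\pi/2$ on the connected set $K_\rho$. As $U_x(0)=0$, it follows that $|\Im U_x|<3\pi/2$ on $K_\rho$. Now $U\mapsto\max_{K_1}|\Im U|$ is a norm on the finite-dimensional space of real polynomials of degree at most $m$ that vanish at $0$. Applying it to $U_x(\rho\,\dott)$, we see that the coefficient of $z^\ell$ in $U_x$ is at most $M\rho^{-\ell}$ in modulus, where $M$ depends only on $m$. Since $\rho$ is arbitrary, $U_x\to0$.
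\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmUV}]
We no longer assume $\lambda_1(a,b)>0$. Carry out the construction of Section~\ref{SecConstr}, with the given $c$, for $\tau$ plus a large constant, and then shift $z$ back. The $Q_x$ are still real polynomials of degree at most $m$, the zeros of $\varphi_b(\dott,c)$ form $\sigma(T_{(c,b)})$, and \eqref{master}, \eqref{defphi}, \eqref{thetaQ}, and \eqref{recip} remain valid.

By \eqref{mono}, no $\lambda_n(c,x)$ vanishes when $x$ is near $b$. So \eqref{Sprod} holds with $t=c$. In terms of the real polynomial $L_x=Q_x-Q_x(0)+Z_m(\dott;(c,x))$ it reads, wherever $S(z;c,x)\neq0$,
\begin{equation*}
e^{L_x(z)}=\frac{e^{-Q_x(0)}S(0;c,x)}{e^{-Q_x(z)}S(z;c,x)}\prod_{n\in\N}E\Big(\frac{z}{\lambda_n(c,x)},m\Big).
\end{equation*}
For real $z\notin\sigma(T_{(c,b)})$ the fraction tends to $\varphi_b(0,c)/\varphi_b(z,c)\neq0$. The product also has a finite nonzero limit, as in Lemma~\ref{LemLimit}. By interpolation, $L_x$ converges to a polynomial $L$ of degree at most $m$ with $L(0)=0$. Hence \eqref{recip} and \eqref{thetaQ} give
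\begin{equation}\label{exact}
\frac{\varphi_b(z,x)}{\varphi_b(0,x)}\sim e^{Z_m(z;(c,x))-L(z)},\qquad
\frac{\theta_b(z,x)}{\theta_b(0,x)}\sim e^{L(z)-Z_m(z;(c,x))}.
\end{equation}
Every principal solution is a multiple of $\varphi_b(z,\dott)$, and every nonprincipal one satisfies $v_b(z,x)\propto\theta_b(z,x)$ by \eqref{master}. This proves the theorem at $b$, and reflection gives it at $a$.
\end{proof}

We also obtain the symmetric form of the normalizations used in \cite[Thm.~3.20]{FPS}.

\begin{corollary}
Assume Hypothesis~\ref{Hyp} and let $0\notin\sigma(T_{(a,c_1)})\cup\sigma(T_{(c_2,b)})$. There are entire solutions $\wti\varphi_a$, principal at $a$, and $\wti\theta_b$, nonprincipal at $b$, such that for all $z\in\C$
\begin{equation*}
\lim_{x\downarrow a}\frac{\wti\varphi_a(z,x)}{\wti\varphi_a(0,x)}\,e^{-Z_{\con_a}(z;(x,c_1))}=1,\qquad
\lim_{x\uparrow b}\frac{\wti\theta_b(z,x)}{\wti\theta_b(0,x)}\,e^{Z_{\con_b}(z;(c_2,x))}=1.
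\end{equation*}
For every such pair, $\lim_{x\uparrow b}\wti\varphi_a(z,x)/\wti\theta_b(z,x)$ is a characteristic function of $T$ of order $\kappa$.
\end{corollary}

\begin{proof}
By \eqref{exact} and its reflection we may take $\wti\theta_b=e^{-L}\theta_b$ and $\wti\varphi_a=e^{L_a}\varphi_a$, where $L_a$ is a polynomial of degree at most $\con_a$. The first normalization determines $\wti\varphi_a$ up to a constant factor, so $\wti\varphi_a$ has order $\kappa_a$. The second implies \eqref{tuples}, by \eqref{poly}. Now apply Theorem~\ref{Main}\,$(iii)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example}\label{SecEx}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\tau=-\frac{d^2}{dx^2}+|x|$ on $\R$, so that $\kappa=3/2$ and $\con=1$. For $t,x\geq0$,
\begin{equation*}
S(z;t,x)=\pi\big[\Ai(t-z)\Bi(x-z)-\Bi(t-z)\Ai(x-z)\big].
\end{equation*}
The standard asymptotics of the Airy functions give $\pi\Bi(x-z)\sim e^{\wti Q_x(z)}$ as $x\to\infty$, where
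\begin{equation*}
\wti Q_x(z)=\tfrac23x^{3/2}-\tfrac14\ln x+\tfrac12\ln\pi-zx^{1/2}.
\end{equation*}
By \eqref{master}, $\wti Q_x$ differs from $Q_x$ by a convergent polynomial of degree at most $1$. Using it in \eqref{defphi} therefore changes the limit only by the exponential of a linear function. With this choice, $\varphi_\infty(z,x)=\Ai(x-z)$ and $\theta_\infty(z,x)=\pi\Bi(x-z)$ for $x\geq0$, while $\varphi_{-\infty}(z,x)=\varphi_\infty(z,-x)$. Evaluating the Wronskian at $x=0$ gives
\begin{equation*}
F_0(z)=W(\varphi_\infty(z,\dott),\varphi_{-\infty}(z,\dott))=-2\Ai(-z)\Ai'(-z).
\end{equation*}
This function has order $3/2$. Up to the exponential of a linear function, it is the one found in \cite[Sect.~3.1.1]{FPS}.

\end{document}
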